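# On the Approximability of Subtrajectory Covering under the Fréchet Distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the subtrajectory covering problem: given a polyline $P$ with $n$ vertices, choose as few center curves of at most $\ell$ vertices as possible, such that every point of $P$ lies on a subcurve within Fréchet distance $\Delta$ of a center. The known algorithms enlarge $\Delta$ by a constant factor and still use a logarithmic factor more centers than necessary. Whether both factors can be constant has remained open.

We show that they cannot, unless $\mathrm P=\mathrm{NP}$. This holds even if $P$ lies on a line and $\ell$ is a constant that depends on the two factors. Furthermore, unless NP has quasi-polynomial time algorithms, the factors $\log^{\mu}n$ in the number of centers and $\log^{\nu}n$ in the distance cannot be achieved together when $\mu+\nu<1$. Hence the known $O(\log n)$ bound has the optimal exponent. Finally, for polylines on a line we give a polynomial time algorithm with factors $10\ell$ and $2+\varepsilon$, so there the dependence of $\ell$ on the two factors is necessary.

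## 1 Introduction

Finding the patterns that recur in a trajectory is a basic task in movement analysis. It arises when commuting routes are extracted from GPS traces, when maps are built from vehicle tracks, and when motion data is cut into gestures. The start and end of a pattern are not known in advance, so the trajectory must be segmented and clustered at the same time. Akitaya, Brüning, Chambers and Driemel [2] formalized this task as *subtrajectory covering*. The input is a polyline $P$, an integer $\ell$ and a radius $\Delta$. The goal is a smallest set of *centers*, each with at most $\ell$ vertices, such that the subcurves within Fréchet distance $\Delta$ of a center together cover $P$. The problem is NP-hard [2], and research has concentrated on *$(\alpha,\beta)$-approximations*. These use radius $\beta\Delta$ and at most $\alpha$ times the optimal number $\mathit{OPT}$ of centers for radius $\Delta$.

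The first algorithms are based on $\varepsilon$-nets. Akitaya et al. [2] obtain an $(O(\ell^2\log(\ell\cdot\mathit{OPT})),19)$-approximation. Brüning, Conradi and Driemel [3] cut the centers into line segments, which lowers the VC-dimension, and obtain an $(O(\ell\log \mathit{OPT}),11)$-approximation.

Later algorithms apply greedy set cover to subcurves of a simplification of $P$. Conradi and Driemel [7] get an $(O(\log n),11)$-approximation in this way. Van der Hoog, van der Horst and Ophelders [14] reduce the radius factor to $4$, and Conradi and Driemel [8] achieve the same guarantee faster.

Other formulations of subtrajectory clustering exist. One can ask for a single largest cluster [4, 11], use a facility location objective [1], or cover as much of $P$ as possible with a given number of centers [8]. The algorithms and lower bounds for these objectives do not determine the approximability of covering.

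All the covering algorithms above inherit a logarithm from set cover, and there is reason to suspect that it is an artifact. Covering a finite metric space by balls is also a set cover problem, but the logarithm disappears when the radius may be doubled. It also disappears when whole curves are clustered under the Fréchet distance [5]. In both cases the triangle inequality lets any center that covers an element stand in for all others that do. For the same reason, the obvious reductions from set cover fail once $\beta\ge3$. To our knowledge, nothing so far has excluded even a $(1,4)$-approximation.

This leaves several questions. Is there an $(O(1),O(1))$-approximation? If not, how much of the logarithm can be removed, and does a radius factor that grows with $n$ help? What happens for fixed $\ell$?

Our approach resembles the work of van Kreveld, Löffler and Wiratma [15] on global polyline simplification. They observe that under a global measure, a piece of the output may account for parts of the input other than its own, and that this turns simplification into a covering problem. In their hardness proofs the input runs over the same features many times, so that its order no longer restricts the choices. Scaffolding then covers everything except a designated set of points. Our construction has similar features. Their reductions depend on an exact error threshold, however, and we need one that survives a large radius factor. We therefore let the competing centers cover *nested* subcurves, and we encode the instance in small perturbations that add up along the nesting. This step was inspired by the hardness of destroying all long paths in an acyclic graph (Svensson [16]) and by the layered reduction for asymmetric $k$-center (Chuzhoy et al. [6]). We use no results from these two papers.

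**Organization and results.** Section 2 gives the definitions and the hardness result that we reduce from. In Section 3 we prove that no $(O(1),O(1))$-approximation exists unless $\mathrm P=\mathrm{NP}$. We also show that the product of the two factors must be nearly logarithmic. Both bounds hold in every dimension, and also for the discrete Fréchet distance. In Section 4 we give a constant-factor approximation on the line for every fixed $\ell$. Table 1 lists the results.

**Table 1.** Polynomial time $(\alpha,\beta)$-approximations for subtrajectory covering.

| | $\alpha$ | $\beta$ | Setting |
|---|---|---|---|
| Possible [3] | $O(\ell\log\mathit{OPT})$ | $11$ | $\mathbb R^d$ |
| Possible [14, 8] | $O(\log n)$ | $4$ | $\mathbb R^d$ |
| Possible *(Theorem 11)* | $10\ell$ | $2+\varepsilon$ | $\mathbb R$ |
| NP-hard *(Theorem 2)* | any constant | any constant | $\mathbb R$, constant $\ell=\ell(\alpha,\beta)$ |
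| Quasi-NP-hard *(Theorem 3)* | $O(\log^{\mu}n)$ | $O(\log^{\nu}n)$ | $\mathbb R$, $\mu+\nu<1$ |

## 2 Preliminaries

A *matching* of two polylines is a pair of continuous non-decreasing parametrizations that traverse them completely. The Fréchet distance is the minimum, over all matchings, of the largest distance between simultaneous positions. It satisfies the triangle inequality. For polylines in $\mathbb R$ we call the coordinate the *height*. The maximum heights of two such polylines differ by at most their Fréchet distance.

Points and subcurves of $P$ are identified by their parameters, so two visits to one location are different points. A subcurve need not start or end at a vertex. A *center* is a polyline with at most $\ell$ vertices, where $\ell\geq2$. A *$\delta$-occurrence* of a center is a subcurve of $P$ within Fréchet distance $\delta$ of it. A set of centers is a *$\delta$-cover* if every point of $P$ lies in a $\delta$-occurrence of one of them.

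We scale so that $\Delta=1$. Then $\mathit{OPT}$ is the minimum size of a $1$-cover, and an $(\alpha,\beta)$-approximation returns a $\beta$-cover of size at most $\alpha\cdot\mathit{OPT}$. If $P$ lies on a line in $\mathbb R^d$, projecting the centers onto that line does not increase any distance to $P$. Lower bounds for $\mathbb R$ therefore hold in every dimension.

A hypergraph $H=(V,E)$ is *$k$-uniform* if every hyperedge has $k$ vertices. Its *degree* is the largest number of hyperedges that share a vertex. A *vertex cover* is a subset of $V$ that meets all hyperedges, and $\tau(H)$ is the minimum size of one. We assume $E\neq\emptyset$, so $|V|\ge k$. We use the following weakened form of a theorem of Dinur, Guruswami, Khot and Regev [9]. The version with bounded degree is given by Guruswami and Lee [12, Section 2].

**Theorem 1** ([9, 12]). *For every $k\ge4$ there is a constant $D$ such that it is NP-hard to distinguish $k$-uniform hypergraphs of degree at most $D$ with $\tau(H)\le 2|V|/k$ from those with $\tau(H)\ge |V|/2$.*

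## 3 Hardness of approximating subtrajectory covers

In this section we prove the following two theorems.

**Theorem 2.** *For all constants $\alpha,\beta\ge1$ there is a constant $\ell$ such that, unless $\mathrm P=\mathrm{NP}$, there is no polynomial time $(\alpha,\beta)$-approximation for covering a polyline in $\mathbb R$ by centers with at most $\ell$ vertices.*

**Theorem 3.** *Let $\mu,\nu\ge0$ with $\mu+\nu<1$. Unless every problem in NP can be solved in quasi-polynomial time, there is no polynomial time $(O(\log^\mu n),O(\log^\nu n))$-approximation for subtrajectory covering in $\mathbb R$, where $\ell$ is part of the input.*

Both follow from one construction. We turn a hypergraph into an acyclic graph and let $P$ spell out all paths of this graph in nested form. Every path has a few spikes on $P$ that are raised by its *score*, the number of rounds in which the path completes a hyperedge. Unraised spikes are covered by cheap scaffolding. Spikes that are raised far require a center for one of the nodes of the path. The essential point is that a path meets a vertex cover no later than in the round in which it first scores. Up to that moment, its history changes the scores of its continuations by at most $1$. A single center per node therefore serves all these histories.

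### 3.1 The construction

Let $H=(V,E)$ be a $k$-uniform hypergraph, let $\tau=\tau(H)$, and let $\beta\ge1$ be an integer. Put $r=2\beta+1$. The construction has two versions, which differ in the number $R$ of *rounds* and in which vertices are *linked*.

- In the *sparse* version, $H$ has degree at most $D$ and $R=2rD$. Two vertices, possibly equal, are linked if some hyperedge contains both.
- In the *dense* version, $R=2r$ and any two vertices, possibly equal, are linked.

Every vertex is linked to at most $\Lambda$ vertices, where $\Lambda=kD$ in the sparse version and $\Lambda=|V|$ in the dense version. We describe the construction in three parts:

1. an acyclic graph whose high-scoring paths are expensive to hit;
2. small pieces of polyline that represent nodes and scores; and
3. the polyline $P$, which nests these pieces.

#### Part 1: Paths and scores

The graph $G$ has a *node* $(v,s,j)$ for every vertex $v\in V$, round $s\in\{1,\dots,R\}$ and *slot* $j\in\{1,\dots,2k\}$. The *level* of this node is $2k(s-1)+j$. There is an arc from $(v,s,j)$ to $(w,s',j')$ if the level strictly increases and $v$ and $w$ are linked.

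A *path* is a non-empty directed path in $G$, and it may start at any node. At each later level, a path either has no node or uses one of the at most $\Lambda$ vertices linked to its previous vertex. So at most $(\Lambda+1)^{2kR}$ paths start at a given node.

A path $\pi$ *scores in round $s$* if the vertices of its nodes in round $s$ include all vertices of some hyperedge. Its *score* $\sigma(\pi)\le R$ is the number of rounds in which it scores. We call $\pi$ *heavy* if $\sigma(\pi)\ge r$, that is, if $\sigma(\pi)>2\beta$.

**Lemma 4.** *If a set $X$ of nodes meets every heavy path, then $|X|\ge kR\tau/2$.*

*Proof.* Let $X_s$ be the set of vertices $v$ for which more than $k$ of the $2k$ nodes $(v,s,j)$ are in $X$. Then $|X|\ge k\sum_s|X_s|$, and it suffices to show that $\sum_s|X_s|\ge R\tau/2$.

Call a hyperedge $e$ *free in round $s$* if $e\cap X_s=\emptyset$. Each of the $k$ vertices of such a hyperedge has at least $k$ slots in round $s$ whose nodes are outside $X$. We can therefore greedily give these vertices distinct slots of this kind. Sorted by slot, the chosen nodes form a path that avoids $X$ and scores in round $s$.

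In the dense version, such paths from different rounds can always be concatenated. Since no heavy path avoids $X$, fewer than $r=R/2$ rounds have a free hyperedge. In every other round $X_s$ is a vertex cover, and the bound follows.

In the sparse version, such paths can be concatenated if they come from the same hyperedge. So each hyperedge is free in fewer than $r$ rounds. Adding to $X_s$ one vertex from each hyperedge that is free in round $s$ gives a vertex cover. Summing over all rounds yields $R\tau\le\sum_s|X_s|+r|E|$. Since $|E|\le D\tau$, we have $r|E|\le R\tau/2$, and the bound follows again. ∎

#### Part 2: Spikes, labels and checks

A *spike* of height $h$ is the polyline $\langle0,h,0\rangle$, and its middle vertex is its *apex*. Our polyline is a concatenation of spikes. Every spike carries one of the following *symbols*:

- $a_{v,s}$, for a vertex $v$ and a round $s$;
- $b_j$, for a slot $j$;
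- $c_u$, for a node $u$;
- a separator symbol $z$.

Let $M=R+4\beta+1$. We give the symbols the distinct *base heights* $M,2M,3M,\dots$, in any order. A spike has the base height of its symbol, unless we say that it is raised, and it is never raised by more than $R$. Consequently, all spikes are higher than $4\beta$, and the heights of spikes with different symbols differ by more than $2\beta$.

The *label* $L(u)$ of a node $u=(v,s,j)$ consists of a spike $a_{v,s}$ followed by a spike $b_j$. The symbols $a_{v,s}$ and $b_j$ are used nowhere else.

The *plain check* of a pair $(v,s)$ consists of three spikes $c_{(v,s,1)}$, then three spikes $c_{(v,s,2)}$, and so on, up to three spikes $c_{(v,s,2k)}$. Let $\pi$ be a path that ends in $u=(v,s,j)$. Its *check* $K(\pi)$ is the plain check of $(v,s)$ with the three spikes $c_u$ raised by $\sigma(\pi)$. The middle one of their three apices is the *target* of $\pi$. The targets of the heavy paths are the designated points of our reduction.

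#### Part 3: Assembling the polyline

Let $\pi$ be a path that ends in $u$, and let $u_1,\dots,u_p$ be the successors of $u$ in $G$, in an order that depends only on $u$. We recursively define the *block* of $\pi$ as the concatenation

$$W(\pi)\;=\;L(u)\;K(\pi)\;L(u)\;W(\pi u_1)\;L(u)\;\cdots\;W(\pi u_p)\;L(u).$$

We say that $\pi$ *owns* the $p+2$ labels displayed here. The blocks $W(u)$ of the one-node paths are the *root blocks*. We set

$$\ell=25k(\Lambda+1)^{2kR}.$$

The polyline $P$ is the concatenation of all root blocks, with $\ell$ spikes $z$ between any two consecutive ones.

Suppose that $q$ paths start at $u$. Then $W(u)$ contains $q$ checks and fewer than $3q$ labels, so it has at most $(6k+6)q\le12kq$ spikes. Hence every root block has at most $\ell$ vertices, and $P$ has

$$n\le 6kR|V|\,\ell \tag{1}$$

vertices. It can be computed in time polynomial in $n$ and the size of $H$.

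The labels separate the parts of a block in the following sense.

**Observation 5.** *Let $\pi$ and $\pi'$ be paths with the same first node, where $\pi'$ is not a prefix of $\pi$. Between $K(\pi)$ and any label owned by $\pi'$, the polyline $P$ contains a complete label of a node whose level is smaller than that of the last node of $\pi'$.*

*Proof.* The longest common prefix $\pi''$ of the two paths is a proper prefix of $\pi'$, so its last node has a smaller level. The labels owned by $\pi'$ lie in one of the sub-blocks $W(\pi''u_i)$ of $W(\pi'')$. The check $K(\pi)$ is either $K(\pi'')$ or lies in a different sub-block. In both cases a label owned by $\pi''$ lies between them. ∎

### 3.2 The size of a cover

We first show that a small vertex cover gives a small cover of $P$ with radius $1$.

**Lemma 6.** $\mathit{OPT}\le 2kR\tau+4R|V|$.

*Proof.* As scaffolding, we take one single-spike center for each of the symbols $a_{v,s}$, $b_j$ and $z$, and we take the plain check of every pair $(v,s)$. These are $2R|V|+2k+1\le4R|V|$ centers. They cover all labels, all separators, and the checks of all paths with score $0$.

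Let $U$ be a minimum vertex cover of $H$. We add the root block $W(u)$ as a center for each of the $2kR\tau$ nodes $u$ whose vertex is in $U$.

Consider a path $\pi$ with positive score. It contains a node whose vertex is in $U$. Let $u$ be the first such node, and let $\pi_0$ be the possibly empty part of $\pi$ before $u$. The check $K(\pi)$ lies in $W(\pi_0u)$, so it suffices to show that $W(\pi_0u)$ is a $1$-occurrence of $W(u)$.

The two blocks have the same sequence of symbols. For each path $\rho$ that starts at $u$, three spikes are raised by $\sigma(\pi_0\rho)$ in the first block and by $\sigma(\rho)$ in the second, and there are no other differences. Neither $\pi_0\rho$ nor $\rho$ scores in a round before that of $u$, because $\pi_0$ avoids the vertex cover $U$. In the rounds after that of $u$, the two paths have the same nodes. So their scores differ by at most $1$. Matching the two blocks vertex by vertex gives distance at most $1$. ∎

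Next we bound the size of an arbitrary $\beta$-cover from below. For the rest of this subsection, *occurrence* means $\beta$-occurrence. We need to know that all occurrences of one center see essentially the same spikes.

**Lemma 7.** *Let $I$ and $J$ be occurrences of the same center. If $I$ contains $m$ consecutive complete spikes, then $J$ contains the apices of $m$ consecutive spikes of $P$ with the same symbols, in the same order. Corresponding heights differ by at most $2\beta$.*

*Proof.* By the triangle inequality, $I$ and $J$ have a matching of distance at most $2\beta$. It maps the $m$ spikes to consecutive subcurves $J_1,\dots,J_m$ of $J$. Each $J_i$ starts and ends at height at most $2\beta$. It also reaches a height above $2\beta$, because the $i$-th spike is higher than $4\beta$. Hence $J_i$ attains its maximum at an apex in its interior.

If $J_i$ contained two apices, it would visit height $0$ between them. The $i$-th spike would then contain three points, in order, whose heights are above $2\beta$, at most $2\beta$, and above $2\beta$. This is impossible.

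So each $J_i$ contains exactly one apex, and these apices are consecutive on $P$. The maximum heights of $J_i$ and of the $i$-th spike differ by at most $2\beta$, which also forces the symbols to agree. ∎

**Lemma 8.** *Every $\beta$-cover of $P$ has at least $kR\tau/2$ centers.*

*Proof.* We assign at most one node to every center $C$, such that this node lies on every heavy path whose target is in an occurrence of $C$. Since all targets are covered, the assigned nodes meet every heavy path, and Lemma 4 completes the proof.

First note that no occurrence contains $\ell$ complete spikes. Each complete spike forces the center to rise from height at most $\beta$ to above $3\beta$ and to return, and this takes an interior vertex of the center. Hence an occurrence meets at most one root block. We distinguish two cases.

*Case 1: some occurrence of $C$ contains a complete label.* Among all complete labels in all occurrences of $C$, choose one whose node $u$ has the smallest level. We assign $u$ to $C$.

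Let $J$ be an occurrence of $C$ that contains the target of a path $\pi$. By Lemma 7, $J$ contains the apices of two consecutive spikes with the symbols of $L(u)$. These spikes form a label owned by a path $\pi'$ that ends in $u$. Since $J$ meets only one root block, $\pi$ and $\pi'$ have the same first node. If $\pi'$ were not a prefix of $\pi$, then by Observation 5, $J$ would contain a complete label of a node with a smaller level than $u$. This contradicts the choice of $u$. So $u$ lies on $\pi$.

*Case 2: no occurrence of $C$ contains a complete label.* We show that all heavy paths whose targets lie in occurrences of $C$ end in the same node. We assign this node to $C$, or no node if there are no such paths.

Suppose instead that occurrences $I$ and $J$ contain the targets of heavy paths $\pi$ and $\pi'$ that end in different nodes $u$ and $u'$. Let $h$ and $h'$ be the heights of these targets. Their symbols differ, so by symmetry we may assume $h>h'+2\beta$.

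The occurrence $J$ reaches height at least $h-2\beta>h'$, so it extends beyond the three raised spikes of $K(\pi')$. It contains the apex of the middle one, and therefore contains the first or the third completely. By Lemma 7, $I$ contains an apex with symbol $c_{u'}$ and height at least $h'-2\beta$. Since $\sigma(\pi')>2\beta$, this is above the base height of $c_{u'}$.

On the other hand, $I$ contains no complete label, so it stays within $K(\pi)$ and the two adjacent labels. The only raised spikes there have symbol $c_u$. This is a contradiction. ∎

**Remark.** In Lemma 6, all occurrences start and end at vertices and are matched vertex by vertex. Lemma 8 uses only that the targets, which are vertices, are covered. The discrete Fréchet distance is never smaller than the continuous one. Hence both lemmas, and both theorems, also hold for covering the vertices of $P$ under the discrete Fréchet distance.

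### 3.3 Constant factors

*Proof of Theorem 2.* Round $\beta$ up to an integer, fix an integer $k>32\alpha$, and let $D$ be the constant from Theorem 1. We apply the sparse version of the construction. The numbers $R$, $\Lambda$ and $\ell$ depend only on $\alpha$ and $\beta$, so by (1) the reduction takes polynomial time.

If $\tau\le2|V|/k$, then $\mathit{OPT}\le8R|V|$ by Lemma 6, and an $(\alpha,\beta)$-approximation returns at most $8\alpha R|V|$ centers. If $\tau\ge|V|/2$, then by Lemma 8 it returns at least $kR|V|/4>8\alpha R|V|$ centers. So it distinguishes the two cases of Theorem 1. ∎

### 3.4 Logarithmic factors

In the dense version, $\log n$ grows only linearly with the size of the hyperedges, and it does not depend on their number. We can thus afford to amplify the gap with the standard composition of hypergraphs.

The composition $H_1\circ H_2$ has vertex set $V_1\times V_2$. For every hyperedge $e$ of $H_1$ and every choice of hyperedges $e_v$ of $H_2$, one for each $v\in e$, it has the hyperedge $\bigcup_{v\in e}\{v\}\times e_v$. A set $Y\subseteq V_1\times V_2$ misses one of these exactly if there is a hyperedge $e$ such that, for all $v\in e$, the fiber $\{w:(v,w)\in Y\}$ is not a vertex cover of $H_2$. In other words, $Y$ is a vertex cover exactly if the vertices whose fibers cover $H_2$ form a vertex cover of $H_1$. It follows that $\tau(H_1\circ H_2)=\tau(H_1)\,\tau(H_2)$.

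So if $H$ is $k$-uniform with $m$ vertices, its $t$-fold composition $H^t$ is $k^t$-uniform, has $m^t$ vertices, and satisfies $\tau(H^t)=\tau(H)^t$.

*Proof of Theorem 3.* Suppose there is a polynomial time $(c_0\log^\mu n,\,c_0\log^\nu n)$-approximation for a constant $c_0\geq1$. For $k\ge5$ let $\eta=\log4/\log(k/4)$, so that $k=(k/4)^{1+\eta}$. Since $\eta\to0$ as $k\to\infty$, we can fix integers $k\ge5$ and $\gamma\ge1$ with

$$\mu(1+\eta)+\nu+1/\gamma<1. \tag{2}$$

Let $H$ be a $k$-uniform instance from Theorem 1 with $m$ vertices. We may assume that $m$ exceeds any given constant. Put

$$B=(\log m)^\gamma,\qquad \alpha=c_0B^\mu,\qquad \beta=\lceil c_0B^\nu\rceil .$$

Let $t$ be the smallest positive integer with $(k/4)^t>8\alpha$, and let $\kappa=k^t$. Then $t=O(\log B)$ and $\kappa\le(2k\alpha)^{1+\eta}=O(B^{\mu(1+\eta)})$.

We apply the dense version of the construction to the $\kappa$-uniform hypergraph $H^t$. Here $R=O(\beta)$ and $\Lambda=m^t$, so (1) gives

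$$\log n=O(\kappa\beta t\log m)=O\big(B^{\mu(1+\eta)+\nu+1/\gamma}\log B\big).$$

By (2), we have $\log n\le B$ for large $m$. The assumed algorithm is therefore an $(\alpha,\beta)$-approximation on this instance. The hypergraph $H^t$ has at most $m^{t\kappa}\le\ell\le n$ hyperedges. Hence building the instance and running the algorithm take $2^{O(B)}$ time, which is quasi-polynomial in $m$.

If $\tau(H)\le2m/k$, then Lemma 6 gives

$$\mathit{OPT}\le 2\kappa R(2m/k)^t+4Rm^t\le4\cdot2^tRm^t .$$

If $\tau(H)\ge m/2$, then by Lemma 8 every $\beta$-cover has at least

$$\tfrac12\kappa R(m/2)^t=\tfrac18(k/4)^t\cdot4\cdot2^tRm^t>\alpha\cdot4\cdot2^tRm^t$$

centers. The size of the output thus distinguishes the two cases of Theorem 1 in quasi-polynomial time. ∎

## 4 Approximating subtrajectory covers on the line

In Theorem 2, the complexity $\ell$ of the centers depends on the approximation factors. In this section we show that on the line it has to. Let $P$ be any polyline in $\mathbb R$, and fix $\beta>2$.

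### 4.1 Observations

The multiples of $\beta$ are *grid points*, and the closed interval between two consecutive grid points is a *cell*. If $P$ visits at most one grid point, it stays within distance $\beta$ of a single point, and one center suffices. So assume that it visits at least two.

A *passage* is a subcurve of $P$ that goes from one end of a cell to the other and stays strictly inside the cell in between. Replace every passage by a straight step across its cell, and concatenate the steps in order. We call the resulting polyline $S$.

The Fréchet distance between $P$ and $S$ is at most $\beta$. Indeed, during a passage both curves are in the same cell. At all other times $S$ can wait at a grid point, while $P$ visits no other grid point.

A *run* is a maximal monotone piece of $S$. Each edge of $P$ visits grid points in monotone order. So there are $O(n)$ runs, and they can be computed from the first and last grid point on every edge. Let $\mathcal F$ be the family of intervals spanned by the runs.

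A family of intervals *generates* $\mathcal F$ if every member of $\mathcal F$ is a union of intervals from that family. Győri [13] characterized the minimum size of such a family, and Franzblau and Kleitman gave an algorithm.

**Theorem 9** ([10]). *Given a finite family of intervals, a smallest family of intervals that generates it can be computed in polynomial time.*

**Lemma 10.** *The family $\mathcal F$ is generated by at most $5\ell\cdot\mathit{OPT}$ intervals.*

*Proof.* As in [3], we cut the centers of an optimal cover into their edges, and we cut their occurrences accordingly. This gives a $1$-cover by at most $\ell\cdot\mathit{OPT}$ directed, possibly degenerate, segments.

Consider a segment that spans the interval $[p,q]$. Its *core* is the union of all cells contained in $[p+1,q-1]$. Its *fringe* consists of the other cells whose midpoints lie in $[p-1,q+1]$. A fringe cell $[x,x+\beta]$ with $x<p+1$ has $x\ge p-1-\beta/2$. Since $2+\beta/2<2\beta$, there are at most two such cells. Symmetrically, at most two fringe cells have $x+\beta>q-1$. We select the core, if it is not empty, and the fringe cells. These are at most five intervals per segment.

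Take any step of a run, and let $F$ be the interval spanned by the run. We show that some selected interval contains the cell of this step and is contained in $F$. The passage of the step contains a point at the midpoint of the cell. This point lies in a $1$-occurrence $I$ of one of our segments, say with span $[p,q]$. The midpoint is then in $[p-1,q+1]$, so the cell is in the fringe or in the core of this segment. In the first case the cell itself is selected.

In the second case, one end of $I$ has height at most $p+1$ and the other has height at least $q-1$. So $I$ contains the whole passage of our step, and it contains a passage across every cell of the core. Within $I$, the polyline never moves more than $2<\beta$ against the direction of the segment. Hence all passages in $I$ have the same direction. They are consecutive, so their steps belong to one run, which is the run of our step. Therefore the core is contained in $F$. ∎

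### 4.2 An algorithm

We compute $\mathcal F$ and a smallest family that generates it, using Theorem 9. For every interval of this family we output two centers, namely the segment that spans it in either direction.

Every point of $S$ lies on a piece of a run that equals one of these centers. The matching between $S$ and $P$ maps these pieces to $\beta$-occurrences, which together cover $P$. By Lemma 10, we output at most $10\ell\cdot\mathit{OPT}$ centers.

**Theorem 11.** *For every $\beta>2$, there is a polynomial time $(10\ell,\beta)$-approximation for subtrajectory covering in $\mathbb R$.*

## 5 Conclusions

We examined whether the logarithmic factor in the algorithms for subtrajectory covering can be avoided by enlarging the radius. It is NP-hard to achieve constant factors in both the number of centers and the radius, already on the line. Unless NP has quasi-polynomial time algorithms, no constant enlargement of the radius brings the first factor down to $\log^{1-\varepsilon}n$, whereas $O(\log n)$ is known to be possible with a radius factor of $4$. On the line, every fixed $\ell$ admits constant factors, but no pair of constants works for all $\ell$.

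Some questions remain. First, our lower bounds let $\ell$ grow with the approximation factors, and we do not know whether covering by line segments in the plane has an $(O(1),O(1))$-approximation. Second, the gap between $\log^{1-\varepsilon}n$ and $\log n$ is still open, as is a bound of this strength under the assumption $\mathrm P\ne\mathrm{NP}$ alone. Third, Theorem 3 leaves room for an $(O(1),O(\log n))$-approximation, which would match the other end of the trade-off.

## References

[1] P. K. Agarwal, K. Fox, K. Munagala, A. Nath, J. Pan, and E. Taylor. Subtrajectory clustering: Models and algorithms. In *Proc. PODS*, 2018.

[2] H. A. Akitaya, F. Brüning, E. Chambers, and A. Driemel. Subtrajectory clustering: Finding set covers for set systems of subcurves. *Computing in Geometry and Topology*, 2023. arXiv:2103.06040.

[3] F. Brüning, J. Conradi, and A. Driemel. Faster approximate covering of subcurves under the Fréchet distance. In *Proc. ESA*, 2022. arXiv:2204.09949.

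[4] K. Buchin, M. Buchin, J. Gudmundsson, M. Löffler, and J. Luo. Detecting commuting patterns by clustering subtrajectories. *International Journal of Computational Geometry & Applications*, 21(3), 2011.

[5] K. Buchin, A. Driemel, J. Gudmundsson, M. Horton, I. Kostitsyna, M. Löffler, and M. Struijs. Approximating $(k,\ell)$-center clustering for curves. In *Proc. SODA*, 2019.

[6] J. Chuzhoy, S. Guha, E. Halperin, S. Khanna, G. Kortsarz, R. Krauthgamer, and J. Naor. Asymmetric $k$-center is $\log^* n$-hard to approximate. *Journal of the ACM*, 52(4), 2005.

[7] J. Conradi and A. Driemel. Finding complex patterns in trajectory data via geometric set cover. arXiv:2308.14865, 2023.

[8] J. Conradi and A. Driemel. Subtrajectory clustering and coverage maximization in cubic time, or better. In *Proc. ESA*, 2025. arXiv:2504.17381.

[9] I. Dinur, V. Guruswami, S. Khot, and O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM Journal on Computing*, 34(5), 2005.

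[10] D. S. Franzblau and D. J. Kleitman. An algorithm for covering polygons with rectangles. *Information and Control*, 63(3), 1984.

[11] J. Gudmundsson and S. Wong. Cubic upper and lower bounds for subtrajectory clustering under the continuous Fréchet distance. In *Proc. SODA*, 2022.

[12] V. Guruswami and E. Lee. Inapproximability of $H$-transversal/packing. arXiv:1506.06302, 2015.

[13] E. Győri. A minimax theorem on intervals. *Journal of Combinatorial Theory, Series B*, 37(1), 1984.

[14] I. van der Hoog, T. van der Horst, and T. Ophelders. Faster, deterministic and space efficient subtrajectory clustering. In *Proc. ICALP*, 2025. arXiv:2402.13117.

[15] M. van Kreveld, M. Löffler, and L. Wiratma. On optimal polyline simplification using the Hausdorff and Fréchet distance. In *Proc. SoCG*, 2018. arXiv:1803.03550.

[16] O. Svensson. Hardness of vertex deletion and project scheduling. *Theory of Computing*, 9, 2013.
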